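\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Spectral asymmetry of the massless Dirac operator\\ on a rough 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth metric on a 3-manifold, the excess of positive over negative Dirac eigenvalues does not grow on average. We show that for rough metrics it can grow at any power rate between $\lambda^2$ and $\lambda^3$. We consider Gaussian random metrics on the 3-torus with an arbitrary H\"older exponent $\alpha\in(0,1/2]$, for which the spin connection is not defined by multiplication of distributions. We construct the Dirac operator as a norm resolvent limit. If the fluctuations are parity invariant, no renormalisation is needed. In general it is enough to subtract a scalar function of the metric. We then prove that for $\alpha<1/2$ and chiral fluctuations the eta function has a pole at $s=3-2\alpha$, so that the asymmetry of the counting function is on average of order $\lambda^{3-2\alpha}$. The residue is expressed through the quadratic form which Downes, Levitin and Vassiliev found for the eigenvalue closest to zero.
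\end{abstract}

\section{Introduction}

Let $W$ be the massless Dirac operator of a closed oriented Riemannian 3-manifold. Denote by $N_+(\lambda)$ and $N_-(\lambda)$ the numbers of its eigenvalues in $(0,\lambda)$ and in $(-\lambda,0)$. These count the states of a massless neutrino and of its antiparticle. Their difference is encoded in the eta function \cite{APS}
\[
\eta(s):=\sum_{\lambda_j\ne0}\frac{\operatorname{sign}\lambda_j}{|\lambda_j|^s}
=s\int_0^\infty\frac{N_+(\lambda)-N_-(\lambda)}{\lambda^{s+1}}\,d\lambda,\qquad\re s>3 .
\]

The most natural place to look for spectral asymmetry is the distribution of large eigenvalues. For smooth metrics no systematic excess is found there. The second Weyl coefficient vanishes \cite{CDV}, and $\eta$ is holomorphic for $\re s>-2$ \cite{BF}. For this reason Downes, Levitin and Vassiliev \cite{DLV} studied small eigenvalues. They proved that on $\T=\R^3/(2\pi\mathbb Z)^3$ the metric $\delta_{jk}+th_{jk}+O(t^2)$ moves the zero eigenvalue to $c(h)t^2+O(t^3)$, where
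\begin{equation}\label{c}
c(h)=\frac i{16}\,\varepsilon_{jkl}\sum_{m\ne0}m_j\Bigl(\delta_{pq}-\frac{m_pm_q}{|m|^2}\Bigr)\hat h_{kp}(m)\,\overline{\hat h_{lq}(m)}
\end{equation}
and $h=\sum\hat h(m)e^{im\cdot x}$. Repeated indices are summed.

The form (\ref{c}) is of order one, so it can diverge when $h$ has no more than half a derivative. In this range the Dirac operator itself has no obvious meaning, because its zero order term is a product of a function of the metric and a derivative of the metric. We show that for random metrics the operator can nevertheless be constructed, however small the H\"older exponent. The divergence of (\ref{c}) then appears as an asymmetry of the \emph{large} eigenvalues. This asymmetry is of higher order than the second Weyl term of any smooth first order operator.

Dependence of the Dirac operator on $C^1$ and Lipschitz metrics was studied in \cite{Now,BMR}. Operators with distributional random \emph{potentials} are constructed in \cite{MZ,FMM} and, for the one-dimensional Dirac operator, in \cite{DL}. In our problem the roughness sits in the principal symbol. This makes it a relative of quasilinear singular stochastic equations \cite{GH,BHK,LOTT} and of equations with correlated coefficients \cite{CS}, where counterterms depending on the value of the coefficients also occur.

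Three ideas that we use come from elsewhere. The scale by scale elimination follows the renormalisation group approach of Kupiainen \cite{Kup} and Duch \cite{Duch}. Conjugation by an approximate zero mode goes back to Hairer and Labb\'e \cite{HL}. The link between spinors and divergence-free frames is classical, see \cite{DM}. Our construction needs no expansion in diagrams. It rests on one averaging lemma for bounded measurable functionals and on conservation of the Dirac current.

\section{Main results}

Let $S$ be the space of real symmetric $3\times3$ matrices. Let $\Gamma:\R^3\to S\otimes S$ be smooth and supported in the unit ball. We assume that $\hat\Gamma(\xi):=\int e^{-i\xi\cdot x}\Gamma(x)\,dx$ is a nonnegative Hermitian operator on $S\otimes\mathbb C$ for all $\xi$, and that $\hat\Gamma(0)$ is positive definite. Fix $\alpha\in(0,1/2]$. Let $h:\T\to S$ be the Gaussian field with an arbitrary smooth mean and with covariance
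\begin{equation}\label{cov}
\operatorname{Cov}\bigl(h(x),h(y)\bigr)=\int_0^1t^{2\alpha}\,\Gamma\Bigl(\frac{x-y}t\Bigr)\frac{dt}t\,.
\end{equation}
Almost surely $h\in C^\gamma$ for all $\gamma<\alpha$. The covariance of $\hat h(m)$ is $\Sigma(m)+O(|m|^{-\infty})$, where
\[
\Sigma(\xi):=(2\pi)^{-3}\int_0^\infty t^{2+2\alpha}\,\hat\Gamma(t\xi)\,dt
\]
is homogeneous of degree $-3-2\alpha$. Our metric is the matrix exponential $g:=e^h$. No smallness is assumed.

For a smooth $H:\T\to S$ let $W(H)$ be the massless Dirac operator on half-densities associated with the metric $e^H$ and the frame $e^{-H/2}$, see \cite[Section 6]{DLV}. It acts in $L^2(\T;\mathbb C^2)$. A \emph{mollifier} is a smooth even function $\rho$ with integral one supported in the unit ball, and $\rho_\epsilon:=\epsilon^{-3}\rho(\cdot/\epsilon)$.

\begin{theorem}\label{existence}
There is a random self-adjoint operator $W$ in $L^2(\T;\mathbb C^2)$ with the following properties.
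\begin{enumerate}
\item[(a)] For every mollifier there are deterministic smooth bounded functions $V_\epsilon:S\to\R$ such that
\[
W(\rho_\epsilon*h)-V_\epsilon(\rho_\epsilon*h)\to W\quad\text{as}\quad\epsilon\to0
\]
in the norm resolvent sense, in probability.
\item[(b)] If $\Gamma(-x)=\Gamma(x)$, then (a) holds with $V_\epsilon=0$ for every mollifier.
\item[(c)] Almost surely $W$ has compact resolvent and commutes with charge conjugation. Its commutator with a smooth function $f$ is Clifford multiplication by $df$ in the metric $g$.
\end{enumerate}
\end{theorem}

To describe the spectrum we need the version of (\ref{c}) seen from a point at which $h=a$. In the coordinates $y=e^{a/2}x$ the metric $e^a$ is Euclidean. A fluctuation $k$ of $h$ changes it, to first order, by $\Lambda_ak:=e^{-a/2}(d\exp_ak)\,e^{-a/2}$. The spectral density of these changes is
\[
\Sigma_a(\xi):=\det(e^{a/2})\,\Lambda_a\,\Sigma(e^{a/2}\xi)\,\Lambda_a^*\,.
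\]
We define the \emph{chirality} by
\begin{equation}\label{chirality}
\mathfrak c(a):=\frac i{16}\,\varepsilon_{jkl}\int_{|\xi|=1}\xi_j\,(\delta_{pq}-\xi_p\xi_q)\,\Sigma_a(\xi)_{kp,lq}\,dS(\xi).
\end{equation}

\begin{theorem}\label{asymmetry}
Let $0<\alpha<1/2$ and put
\begin{equation}\label{K}
K:=\frac{\tan\pi\alpha}{4^{1+\alpha}\,\pi\,\alpha(1-\alpha)}\int_{\T}\mathfrak c(h(x))\,d\mathrm{vol}_g\,.
\end{equation}
There is a $\kappa>0$ such that almost surely the following hold.
\begin{enumerate}
\item[(a)] $N_\pm(\lambda)=\operatorname{vol}_g(\T)\,\lambda^3/(6\pi^2)+o(\lambda^3)$.
\item[(b)] The function
\[
\eta(s)-\frac{(3-2\alpha)K}{s-(3-2\alpha)}
\]
extends holomorphically to the half-plane $\re s>3-2\alpha-\kappa$.
\item[(c)] $\displaystyle\liminf_{\lambda\to\infty}\frac{N_+(\lambda)-N_-(\lambda)}{\lambda^{3-2\alpha}}\le K\le\limsup_{\lambda\to\infty}\frac{N_+(\lambda)-N_-(\lambda)}{\lambda^{3-2\alpha}}\,$.
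\end{enumerate}
If $\mathfrak c$ is not identically zero, then $K\ne0$ almost surely.
\end{theorem}

Some comments are in order.
\begin{itemize}
\item Here is an isotropic example. Define the Hermitian operator $\operatorname{curl}\xi$ on $S\otimes\mathbb C$ as the symmetrisation in $l,q$ of $h\mapsto i\varepsilon_{ljk}\xi_jh_{kq}$. Let $\varphi$ be a radial mollifier, let $b\in\R$, and put $\hat\Gamma:=\hat\varphi^2(1+b\operatorname{curl}\xi)^2$. The form (\ref{c}) sees only transverse trace-free tensors, on which $\operatorname{curl}\xi$ has eigenvalues $\pm|\xi|$. Hence
\[
\mathfrak c(0)=\frac b{8\pi^2}\int_0^\infty t^{3+2\alpha}\hat\varphi(t)^2\,dt .
\]
For $b=0$ we get a fractional Brownian metric, to which Theorem \ref{existence}(b) applies. For $b\ne0$ and $\alpha<1/2$ the eta function almost surely has a pole.

\item For $\alpha<1/2$ and a radial mollifier, $\epsilon^{1-2\alpha}\,\E\,c(\rho_\epsilon*h)$ tends to a positive multiple of $\mathfrak c(0)$. This is why counterterms are expected in the chiral case. We do not compute the asymptotics of $V_\epsilon$.

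\item In the chiral case $V_\epsilon$ can be changed by a fixed bounded function. The proof shows that Theorem \ref{asymmetry}, with the same $K$, survives the addition of any bounded potential to $W$.

\item Statement (b) is the formula $N_+(\lambda)-N_-(\lambda)\sim K\lambda^{3-2\alpha}$ in an averaged sense. We do not claim that the limit in (c) exists.
\end{itemize}

Sections \ref{prelim}--\ref{justification} develop the renormalisation process, and Section \ref{proof1} proves Theorem \ref{existence}. Section \ref{trace} reduces the trace of the fourth power of the resolvent to a calculation with plane waves, which is done in Section \ref{axi}. Theorem \ref{asymmetry} is proved in Section \ref{etasection}.

\section{Renormalisation process I: preliminaries}\label{prelim}

Let $\sigma^l$ be the Pauli matrices. Let $\mathbb H$ be the real span of $I$ and the $-i\sigma^l$. This is the algebra of quaternions, and it consists of the matrices commuting with charge conjugation. For quaternions, $\re$ and $\im$ denote the scalar and trace-free parts. By \cite[Section 6]{DLV},
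\[
W(H)=A^j(H)\partial_j+B(H),\qquad A^j(a):=-i\sigma^l(e^{-a/2})_{lj},\qquad B(H)=b^j(H)\partial_jH .
\]
Here $b^j(a):S\to\mathbb H$ is linear and depends smoothly on $a$. The subprincipal symbol is a real scalar, so $\im B(H)=\frac12\partial_jA^j(H)$. Applying $W(H)$ columnwise to a smooth $\Psi:\T\to\mathbb H$, we obtain the conservation law
\begin{equation}\label{current}
\im\bigl(\Psi^*W(H)\Psi\bigr)=\tfrac12\,\partial_j\bigl(\Psi^*A^j(H)\Psi\bigr).
\end{equation}

A \emph{scale} is one of the numbers $1,\frac12,\frac14,\dots$, and sums over $r,s,t$ run over scales. We write $h=\E h+h_{0,1}$, where $h_{s,t}$ is centred with covariance given by the part of the integral (\ref{cov}) over $(s,t)$. These layers are additive, and independent on disjoint intervals. Let $\mathcal F_s$ be generated by the layers above $s$.

A \emph{functional of range} $\ell$ is a real measurable function $F$ of the restriction of a continuous field to the ball $|y|\le\ell$. We write $F(x):=F(h(x+\cdot))$. We call $F$ \emph{odd} if it changes sign when the field $k(y)$ is replaced by $k(-y)$.

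\begin{lemma}\label{averaging}
Let $\ell$ be a scale, let $H=\rho_\epsilon*h$ with $\epsilon\le\ell$, and let $F$ be a functional of range $\ell$ with $|F|\le1$. There is a smooth deterministic $v_F:S\to\R$, with $|v_F|\le C$ and $|\nabla v_F|\le C\ell^{-\alpha}$, which has the following property. If $R$ is a scale, $\Phi$ is supported in $|x|\le R$, $|\Phi|+R|\nabla\Phi|\le R^{-3}$, and $3<p<\infty$, then
\begin{equation}\label{av}
\bigl(\E\,\|\Phi*(F-v_F(H))\|_\infty^p\bigr)^{1/p}\le C_p\,R^{-3/p}(\ell/R)^{1-\alpha}.
\end{equation}
The constants do not depend on $F,\ell,\epsilon,R,\Phi$. If $\Gamma$ is even and $F$ is odd, then $v_F=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: freezing the coarse field.}
Since $\hat\Gamma(0)>0$, the covariance of $\hat h_{0,t}(m)$ is at least $C^{-1}(t^{-1}+|m|)^{-3-2\alpha}$. Note that $3+2\alpha\le4$. So a function $k$ supported in $|y|\le2t$ has Cameron--Martin norm at most $Ct^{-\alpha}\sum_{j\le2}t^j\|\nabla^jk\|_\infty$ with respect to $h_{0,t}$. The total variation distance between a Gaussian measure and its translate is at most this norm. Thus, for any bounded functional $X$ of range $\ell$, smooth $k,k'$, and $\ell\le t\le s$,
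\begin{equation}\label{CM}
|\E X(k+h_{0,s})-\E X(k'+h_{0,s})|\le C\sup|X|\;t^{-\alpha}\sum_{j\le2}t^j\sup_{|y|\le2t}|\nabla^j(k-k')| .
\end{equation}

Take $t=\ell$ and let $k'$ be the constant $(\rho_\epsilon*k)(0)$. Suppose that $k$ is a translate of $h-h_{0,s}$, or is $h_{s,2s}$ plus a constant. For $j=1,2$ the supremum of $|\nabla^jk|$ on the ball has all moment norms $O(s^{\alpha-j})$. The right-hand side of (\ref{CM}) then has all moment norms
\begin{equation}\label{freeze}
O\bigl(\sup|X|\,(\ell/s)^{1-\alpha}\bigr).
\end{equation}

\emph{Step 2: definition of $v_F$.}
Let $G_{s,t}$ be convolution on $S$ with the law of $(\rho_\epsilon*h_{s,t})(0)$. For $s\ge\ell$ put $m_s(a):=\E F(a+h_{0,s})$. This function is smooth by the Cameron--Martin formula, and $|\nabla m_s|\le Cs^{-\alpha}$ by (\ref{CM}) with $t=s$. Put $d_\ell:=m_\ell$ and $d_s:=m_s-G_{s/2,s}m_{s/2}$ for $s>\ell$. By Step 1,
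\[
|d_s|\le C(\ell/s)^{1-\alpha},\qquad|\nabla d_s|\le Cs^{-\alpha},\qquad m_s=\sum_{\ell\le t\le s}G_{t,s}d_t .
\]
Fix an integer $L\ge1/\alpha$ and put
\[
Q_t:=\sum_{j=0}^{L-1}(1-G_{0,t})^j,\qquad v_F:=\sum_{t\ge\ell}Q_td_t .
\]
The stated bounds on $v_F$ follow. If $\Gamma$ is even and $F$ is odd, then all the $m_s$ vanish, and so does $v_F$.

The variance of $G_{0,t}$ is at most $Ct^{2\alpha}$. For $s\ge2t\ge2\ell$ the covariance of $G_{t,s}$ is at least $C^{-1}s^{2\alpha}$, because $\hat\rho(0)=1$ and $\hat\Gamma(0)>0$. By Taylor's formula, $G_{t,s}(1-G_{0,t})^L$ therefore has norm at most $C(t/s)^2$ in $L^\infty(S)$. Hence
\begin{equation}\label{mean}
m_s-G_{0,s}v_F=\sum_{t\le s}G_{t,s}(1-G_{0,t})^Ld_t-\sum_{t>s}G_{0,s}Q_td_t=O\bigl((\ell/s)^{1-\alpha}\bigr).
\end{equation}

\emph{Step 3: averaging.}
The functional $X:=F-v_F(H)$ is bounded and has range $\ell$, so we may assume $R\ge\ell$. The left-hand side of (\ref{mean}) is $\E X(a+h_{0,s})$. By (\ref{freeze}) and (\ref{mean}), $X_s(x):=\E[X(x)\,|\,\mathcal F_s]$ has moment norms $O((\ell/s)^{1-\alpha})$. Write
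\[
X=(X-X_\ell)+\sum_{\ell\le s<R}(X_s-X_{2s})+X_R .
\]
Given $\mathcal F_{2s}$, the field $X_s-X_{2s}$ is centred and has range of dependence at most $4s$. Cut the support of $\Phi$ into cubes of side $s$, and group them into a bounded number of conditionally independent families. The Marcinkiewicz--Zygmund inequality bounds the $p$th moment norm of $\Phi*(X_s-X_{2s})(x)$ by $C_p(s/R)^{3/2}(\ell/s)^{1-\alpha}$. The term $X-X_\ell$ is treated in the same way.

Summing over $s$, we find that $\Phi*X(x)$ has $p$th moment norm at most $C_p(\ell/R)^{1-\alpha}$. The same is true of $R\nabla\Phi*X(x)$. The Sobolev inequality on cubes of side $R$ now gives (\ref{av}).
\end{proof}

\section{Renormalisation process II: formal procedure}\label{formal}

Let $H=\rho_\epsilon*h$. We seek a quaternion-valued $\Psi$ close to $1$ such that $(W(H)-V(H))\Psi$ is bounded uniformly in $\epsilon$. We start with $\Psi=1$ and remove the error one scale at a time, from small scales to large ones. Fix
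\[
\theta:=\alpha/100,\qquad\beta:=(1-\theta)\alpha,\qquad\mu:=\alpha+\alpha^2/4,
\]
and an integer $N\ge1+1/\theta$. We only use scales $r\le r_1$, where $r_1$ is small and deterministic.

Choose a mollifier $\phi$ with $|\hat\phi|\le1$ and $\hat\phi=1+O(|\xi|^N)$. For instance, take $\hat\phi=1-(1-\hat\phi_0)^N$ with $0\le\hat\phi_0\le1$ and $\phi_0$ of small support. For $r<R$ put
\[
\Phi_{r,R}:=\phi_{2r}*\phi_{4r}*\dots*\phi_{R/2}.
\]
For $R=2r$ this is the delta function. For $R\ge4r$ it is supported in $|x|\le R$ and satisfies $|\nabla^j\Phi_{r,R}|\le C_jR^{-3-j}$, since its Fourier transform is bounded by $|\hat\phi(R\xi/2)|$.

Let $E_a$ be the fundamental solution of $A^j(a)\partial_j$ in $\R^3$ which is odd and homogeneous of degree $-2$. Let $\vartheta$ be an even cut-off supported in the unit ball and equal to $1$ near zero. Put
\[
K_r(a,z):=\vartheta(z/r^{1-\theta})\,(E_a-\phi_r*E_a)(z).
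\]
The moments of $\phi$ of orders $1,\dots,N-1$ vanish. Therefore, locally uniformly in $a$,
\begin{gather}
|\nabla_z^jK_r|\le C|z|^{-2-j}(1+|z|/r)^{-N},\quad j=0,1,\label{kernel}\\
A^j(a)\partial_jK_r=\delta-\phi_r+k_r,\qquad\int\sup_a|k_r|\,dz\le Cr .\label{parametrix}
\end{gather}
The same bounds hold for derivatives in $a$. Finally, let $\iota:\mathbb H\to\mathbb H$ be smooth and compactly supported, with $\iota(\Psi)=\Psi^{-1}$ for $|\Psi-1|\le1/2$.

A \emph{scheme} consists of $\rho$, $\epsilon$ and smooth bounded functions $v_r:S\to\R$ for $r\le r_1$, with $v_r=0$ for $r<\epsilon$. Given a scheme, we define smooth functions recursively. For $r<2\epsilon$ put $\Psi_r:=1$ and $H_r:=H$. For every $r$ put
\begin{align*}
q_r&:=\im\bigl(\Psi_r^*W(H)\Psi_r\bigr)+\re\bigl(\iota(\Psi_r)W(H)\Psi_r\bigr)-\sum_{s<r}v_s(H),\\
p_r&:=q_r-B(H_r).
\end{align*}
For $r\ge\epsilon$ put
\begin{equation}\label{u}
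u_r(x):=-\int\iota(\Psi_r(y))\,K_r(H(y),x-y)\,q_r(y)\,dy,
\end{equation}
\[
\Psi_{2r}:=\Psi_r(1+u_r),\qquad H_{2r}:=\phi_r*H_r .
\]
For $r<\epsilon$ put $u_r:=0$. Define $w_r$ by $p_{2r}=\phi_r*p_r+w_r-v_r(H)$. Since $p_r=0$ for $r<2\epsilon$,
\begin{equation}\label{duhamel}
p_R=\sum_{r<R}\Phi_{r,R}*\bigl(w_r-v_r(H)\bigr).
\end{equation}

These definitions make sense for every continuous $h$, and they have three properties.
\begin{itemize}
\item $w_r$ involves $v_s$ only for $s<r$.
\item The components of $w_r$ are functionals of range $Cr^{1-\theta}$. Let $\ell_r$ be the largest scale not exceeding $r^{1-2\theta}$. We take $r_1$ so small that this range is at most $\ell_r$.
\item If $v_s=0$ for all $s<r$, then $w_r$ is odd. Indeed, the reflection $x\mapsto-x$ changes the signs of $W$, $K_r$, $q_r$ and $p_r$, but not those of $u_r$ and $\Psi_r$.
\end{itemize}

\section{Renormalisation process III: justification}\label{justification}

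We compare two schemes. The second is marked by primes, and its parameter satisfies $\epsilon/2\le\epsilon'\le\epsilon\le1$. The symbol $\Delta$ denotes a primed quantity minus the unprimed one. For $r\ge\epsilon/2$ put
\[
\omega_r:=\max\bigl\{(\epsilon/r)^{\alpha/4},\ \epsilon^{\alpha/8}r\bigr\}.
\]
The two expressions agree at $r=r_\epsilon$, which is a positive power of $\epsilon$. We shall repeatedly use that
\begin{equation}\label{omega}
\omega_r\le(R/r)^{\alpha/4}\omega_R\quad\text{for}\quad r\le R .
\end{equation}
Norms without a subscript are supremum norms.

\begin{lemma}\label{step}
Let $\|h\|_{C^\beta}\le M$. There are $C$ and $r_*>0$, depending only on $M$ and on the fixed data, including the two mollifiers, with the following property. Let $\epsilon/2\le r\le r_*$, and suppose that for $\epsilon/2\le s\le r$
\[
\|p_s\|,\ \|p_s'\|\le s^{\beta-1},\qquad\|\Delta p_s\|\le\omega_ss^{\beta-1}.
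\]
Then
\[
\|\Psi_{2r}-1\|\le Cr^\beta,\qquad\|\Delta\Psi_{2r}\|\le C\omega_rr^\beta,\qquad\|\Delta w_r\|\le C\omega_rr^{2\beta-1},
\]
and $\im\Delta w_r=\partial_jY^j$ with $\|Y\|\le C\omega_rr^\beta$.
\end{lemma}

\begin{proof}
Let $\epsilon/2\le s\le2r$. The standard estimates for mollifiers give
\[
\|H_s-H\|+s\|\nabla H_s\|\le Cs^\beta,\qquad\|\Delta H\|+\|\Delta H_s\|+s\|\nabla\Delta H_s\|\le C\epsilon^\beta .
\]
Hence $\|q_s\|\le Cs^{\beta-1}$ and $\|\Delta q_s\|\le C\omega_ss^{\beta-1}$ for $s\le r$. By (\ref{kernel}), for each $\nu\in(0,1)$,
\begin{equation}\label{ubound}
\|u_s\|+s^\nu[u_s]_\nu\le Cs^\beta,\qquad\|\Delta u_s\|+s^\nu[\Delta u_s]_\nu\le Cs^\beta\bigl(\omega_s+\|\Delta\Psi_s\|\bigr),
\end{equation}
where $[\,\cdot\,]_\nu$ is the H\"older seminorm.

The norm $\|f\|_r:=\|f\|+r^{\alpha/2}[f]_{\alpha/2}$ is submultiplicative, and $\Psi_{2r}$ is the ordered product of the factors $1+u_s$, $s\le r$. We have $\beta>\alpha/2+\alpha/4$, so by (\ref{omega}) the sums over $s$ are geometric. The term $\|\Delta\Psi_s\|$ in (\ref{ubound}) is absorbed inductively if $r_*$ is small. We obtain
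\begin{equation}\label{Psibound}
\|\Psi_{2r}-1\|_r\le Cr^\beta,\qquad\|\Delta\Psi_{2r}\|_r\le C\omega_rr^\beta .
\end{equation}
In particular, $\iota$ acts as the inverse throughout.

Let $r\ge\epsilon$. Put $L_\Psi f:=\im(\Psi^*f)+\re(\Psi^{-1}f)$. This linear map of $\mathbb H$ depends smoothly on $\Psi$ and is the identity for $\Psi=1$. Put
\[
D:=W(H)-\sum_{s<r}v_s(H),\qquad f:=D\Psi_r=L_{\Psi_r}^{-1}q_r .
\]
By the Leibniz rule, (\ref{u}) and (\ref{parametrix}),
\[
D\Psi_{2r}=f(1+u_r)+A^j(H)\Psi_r\partial_ju_r=f(1+u_r)-q_r+\phi_r*q_r-\mathcal Eq_r .
\]
Here $\mathcal E$ is the integral operator with kernel
\[
\bigl[A^j(H(x))\Psi_r(x)\Psi_r(y)^{-1}-A^j(H(y))\bigr]\partial_jK_r(H(y),z)+k_r(H(y),z),\qquad z=x-y .
\]
It follows that
\begin{multline}\label{w}
w_r=(L_{\Psi_{2r}}-1)\,\phi_r*q_r+L_{\Psi_{2r}}\bigl((L_{\Psi_r}^{-1}-1)q_r+fu_r-\mathcal Eq_r\bigr)\\
+\int\phi_r(x-y)\bigl[b^j(H_r(y))-b^j(H_{2r}(x))\bigr]\partial_jH_r(y)\,dy .
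\end{multline}

By (\ref{Psibound}), the square bracket in the kernel of $\mathcal E$ is at most
\[
Cr^\beta\bigl((|z|/r)^{\alpha/2}+(|z|/r)^\beta\bigr).
\]
Its difference between the schemes is at most $\omega_r$ times this bound, because the increments of $\Delta H$ are $O(\min(\epsilon,|z|)^\beta)$. By (\ref{kernel}) and (\ref{parametrix}), the operators $\mathcal E$ and $\Delta\mathcal E$ have norms $O(r^\beta)$ and $O(\omega_rr^\beta)$ in $L^\infty$.

Thus every term of (\ref{w}) contains a factor $O(r^\beta)$ and a factor $O(r^{\beta-1})$, and taking the difference of any one factor gains $\omega_r$. This gives $\|w_r\|\le Cr^{2\beta-1}$ and the bound for $\Delta w_r$. If $r<\epsilon$, then $w_r=0$ and $\omega_r\ge1$, so the bound for $w_r'$ alone is enough.

Finally, (\ref{current}) gives
\[
\im p_s=\tfrac12\partial_j\bigl(\Psi_s^*A^j(H)\Psi_s-A^j(H_s)\bigr).
\]
Since $\im w_r=\im p_{2r}-\phi_r*\im p_r$, the last assertion follows from (\ref{Psibound}).
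\end{proof}

We now choose the counterterms of the primed scheme in terms of the unprimed ones. Suppose that $v_s'$ has been chosen for $s<r$, and put
\[
D_r:=\re\Delta w_r-v_r(H')+v_r(H),\qquad\tau_r:=\omega_rr^{3\alpha/2-1}.
\]
Let $F_r:=D_r/\tau_r$ where $|D_r|\le\tau_r$, and $F_r:=0$ elsewhere. This is a functional of range $\ell_r$. Apply Lemma \ref{averaging} to it, with $H'$ in place of $H$, and set
\begin{equation}\label{rule}
v_r':=v_r+\tau_rv_{F_r}\quad\text{if}\quad\epsilon'\le r\le r_\epsilon,\qquad v_r':=v_r\quad\text{otherwise}.
\end{equation}
Call the comparison \emph{good} if
\begin{equation}\label{good}
\|\Phi_{r,R}*(F_r-v_{F_r}(H'))\|\le Cr^{-\theta}(\ell_r/R)^{1-\alpha}
\end{equation}
for all scales $\epsilon'\le r\le r_\epsilon$ and $r<R\le r_1$. For $R\le\ell_r$ this is automatic with a suitable $C$. By (\ref{av}) with large $p$ and Markov's inequality, the comparison fails to be good with probability $O(\epsilon^\infty)$.

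\begin{lemma}\label{comparison}
Let $\|h\|_{C^\beta}\le M$, and let the comparison be good. Suppose that for $r\le r_*$
\begin{equation}\label{hyp}
\|p_r\|\le C_0r^{\mu-1},\qquad\|\nabla v_r\|\le C_0r^{3\alpha/2-1}\ell_r^{-\alpha}.
\end{equation}
If $r_*$ is small enough, depending on $M$ and $C_0$ but not on $\epsilon$, then $\|\Delta p_R\|\le\omega_RR^{\mu-1}$ for $\epsilon/2\le R\le r_*$.
\end{lemma}

\begin{proof}
We use induction on $R$. Since $\mu>\beta$, Lemma \ref{step} applies to every $r<R$. Moreover,
\[
\|v_r(H')-v_r(H)\|\le Cr^{3\alpha/2-1}\ell_r^{-\alpha}\epsilon^\beta\le Cr^{\alpha\theta}\tau_r .
\]
As $2\beta>3\alpha/2$, we get $\|D_r\|\le\tau_r$. So the truncation in the definition of $F_r$ is inactive. We subtract the two versions of (\ref{duhamel}) and split the result into three parts.

For $r\le r_\epsilon$ the real part of $\Delta(w_r-v_r(H))$ equals $\tau_r(F_r-v_{F_r}(H'))$. By (\ref{good}) and (\ref{omega}), these terms contribute at most
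\[
C\sum_{r<R}\omega_r\,r^{\alpha/2-3\theta}R^{\alpha-1}\le C\omega_RR^{3\alpha/2-3\theta-1}.
\]
For $r>r_\epsilon$ the real part equals $D_r$, and $\omega_r$ is proportional to $r$. These terms contribute at most $C\omega_RR^{3\alpha/2-1}$.

For the imaginary parts we use the geometric mean of the two bounds in Lemma \ref{step}, with weights $\alpha/2$ and $1-\alpha/2$. They contribute at most
\[
C\sum_{r<R}\omega_r\,(r^{2\beta-1})^{\alpha/2}(r^\beta/R)^{1-\alpha/2}\le C\omega_RR^{\beta(1+\alpha/2)-1}.
\]
All three exponents exceed $\mu-1$, so the constants are absorbed when $r_*$ is small.
\end{proof}

\section{Proof of Theorem \ref{existence}}\label{proof1}

Fix one mollifier and put $\epsilon_n:=2^{-n}$. The scheme with $n=0$ has no counterterms. Obtain the $(n+1)$th scheme from the $n$th by the rule (\ref{rule}).

For each $r$, the sum of the weights $\omega_r$ over all $n$ with $\epsilon_n\le2r$ is bounded by a constant independent of $r$. So the second inequality in (\ref{hyp}) holds for all $n$, with a deterministic $C_0$. By the Borel--Cantelli lemma, almost surely all but finitely many comparisons are good. Choose a random scale $r_*$ so small that the lemmas apply and that all comparisons with $\epsilon_n\le2r_*$ are good. Induction on $n$, using Lemma \ref{comparison} and the bound on the sum of the weights, proves the first inequality in (\ref{hyp}) for all $n$.

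For fixed $r$ the weights decay geometrically in $n$. Hence $\Psi_r$, $u_r$, $p_r$, $q_r$ and $H_r$ converge uniformly as $n\to\infty$, for each $r\le r_*$. Each $v_r$ is eventually independent of $n$. Put
\[
V:=\sum_{r\le r_1}v_r,\qquad W_n:=W(H)-V(H),\qquad\Psi:=\Psi_{r_*},
\]
all taken in the $n$th scheme. Then
\[
\mathcal L_n:=\Psi^*\circ W_n\circ\Psi=\Psi^*A^j(H)\Psi\,\partial_j+\Psi^*L_\Psi^{-1}q_{r_*}-|\Psi|^2\sum_{r\ge r_*}v_r(H).
\]
The coefficients converge uniformly. So $\mathcal L_n$ converges in the norm of operators $H^1\to L^2$ to a symmetric elliptic operator $\mathcal L$ with continuous coefficients. The estimate
\[
\|z\|_{H^1}\le C\bigl(\|\mathcal L_nz\|_{L^2}+\|z\|_{L^2}\bigr)
\]
holds for $\mathcal L$, and hence uniformly for large $n$.

Since $W_n$ is self-adjoint, the operators $\mathcal L_n\pm i|\Psi|^2:H^1\to L^2$ are invertible, with uniformly bounded inverses. Therefore their limits are invertible and the inverses converge. From now on let $\Psi$ denote the limit function. The operator
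\[
W:=(\Psi^*)^{-1}\mathcal L\,\Psi^{-1},\qquad\operatorname{dom}W=\Psi H^1,
\]
is self-adjoint and is the norm resolvent limit of the $W_n$. Statement (c) is immediate from this formula.

Now take any mollifier $\rho'$ and any small $\epsilon'$. Choose $n$ with $\epsilon_n/2<\epsilon'\le\epsilon_n$, and define the counterterms from the $n$th scheme by (\ref{rule}). Decrease $r_*$ if $\rho'$ requires it, which does not affect $W$. With probability tending to one the comparison is good. In that case the function $\Psi'$ and the coefficients of $\mathcal L'$ differ from those of the $n$th scheme by $O(\omega_{r_*})=o(1)$. This proves (a).

Let $\Gamma$ be even. By induction on $n$ and $r$, every $F_r$ is odd and every counterterm vanishes. This proves (b).~$\square$

\section{The trace of the resolvent}\label{trace}

From here on $\alpha<1/2$. All objects are the limits as $n\to\infty$, and constants may depend on the sample. We have
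\[
P:=\Psi^{-1}W\Psi=J^j\partial_j+\text{a bounded function},\qquad J^j:=\Psi^{-1}A^j(h)\Psi\in\im\mathbb H .
\]
We first show that the increments of $J$ are Gaussian to leading order.

For $a\in S$ and a field $k$, let $U_a[k]$ be the solution with mean zero of the linearised equation $A^j(a)\partial_jU+b^j(a)\partial_jk=0$. Put
\begin{equation}\label{Z}
Z^j_a[k]:=dA^j(a)\,k+\bigl[A^j(a),U_a[k]\bigr],\qquad Z_a:=Z_a[h_{0,1}].
\end{equation}
These are Fourier multipliers of order zero. So $Z_a$ is a smooth function of $a$ with values in $C^\gamma$, for every $\gamma<\alpha$.

\begin{lemma}\label{increments}
Uniformly in $x$ and $y$, and with $a=h(x)$,
\[
\Psi(x)\,J(y)\,\Psi(x)^{-1}=A(a)+Z_a(y)-Z_a(x)+O(|x-y|^\mu).
\]
In particular, $J\in C^\gamma$ for every $\gamma<\alpha$.
\end{lemma}

\begin{proof}
Put $d:=|x-y|$ and choose $\nu\in(2\beta,1)$. Note that $\mu<2\beta$. Telescoping the product that defines $\Psi$ gives
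\[
\Psi(y)\Psi(x)^{-1}-1=\sum_{s<r_*}\Psi_s(y)\bigl(u_s(y)-u_s(x)\bigr)\Psi_{2s}(x)^{-1}.
\]
By (\ref{ubound}) and (\ref{Psibound}), replacing the outer factors by $1$ costs $C\sum s^{2\beta}\min(1,d/s)^\nu=O(d^{2\beta})$.

Compare $u_s$ with
\[
u_s^a:=-(E_a-\phi_s*E_a)*b^j(a)\partial_jH_s=U_a[H_s-H_{2s}].
\]
To pass from (\ref{u}) to $u_s^a$ we drop $p_s=O(s^{\mu-1})$, replace $\Psi_s$ by $1$, freeze the coefficients at $a$ and remove the cut-off. By (\ref{kernel}), $u_s-u_s^a=O(s^\mu+s^\beta d^\beta)$ at both $x$ and $y$. For $s\ge d$ the same kernel bounds show that its increment between $x$ and $y$ is $O(s^\mu(d/s)^\nu)$. These errors sum to $O(d^\mu)$.

The sum of the $u_s^a$ is $U_a[h-H_{r_*}]$, which differs from $U_a[h_{0,1}]$ by a smooth function. Thus
\[
\Psi(y)\Psi(x)^{-1}=1+U_a[h_{0,1}](y)-U_a[h_{0,1}](x)+O(d^\mu).
\]
Substituting this in the definition of $J$ proves the lemma.
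\end{proof}

Let $z=\pm i\lambda$, with $\lambda$ large. Denote by $\Pi_a(m,z)$ the following sesquilinear form on $S\otimes\mathbb C$. Take the real plane wave $k=\hat ke^{im\cdot x}+\overline{\hat k}e^{-im\cdot x}$. Then $2\Pi_a(m,z)[\hat k]$ is the term quadratic in $k$ in the trace per unit volume on $\R^3$ of
\[
\bigl((A^j(a)+Z_a^j[k])\partial_j-z\bigr)^{-4}.
\]
We write $\langle\Pi_a,\Sigma\rangle$ for the mean of this form when $\hat k$ has covariance $\Sigma$.

\begin{lemma}\label{tracelemma}
There is a $\kappa>0$ such that almost surely
\begin{equation}\label{traceformula}
\Tr(W-z)^{-4}=\int_{\T}\int_{\R^3}\langle\Pi_{h(x)}(m,z),\Sigma(m)\rangle\,dm\,dx+O(\lambda^{-1-2\alpha-\kappa}).
\end{equation}
The integral converges absolutely and is homogeneous in $\lambda$ of degree $-1-2\alpha$. In addition,
\begin{equation}\label{even}
\Tr(W^2+\lambda^2)^{-2}=\frac{\operatorname{vol}_g(\T)}{4\pi\lambda}+o(\lambda^{-1}).
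\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the scale with $\ell\le\lambda^{-1+\tau}<2\ell$. Here $\tau>0$ is small, and $\gamma<\alpha$ will be taken close to $\alpha$ after $\tau$ is fixed.

\emph{Step 1: localisation.}
For a mollifier $\chi$,
\[
\Tr(W-z)^{-4}=\int\Tr\bigl[\chi_\ell(\cdot-x)(P-z)^{-4}\bigr]dx .
\]
We have $\lambda\|(P-z)^{-1}\|+\|\nabla(P-z)^{-1}\|\le C$ in operator norm. Commuting a resolvent with a cut-off at scale $\ell$ gains a factor $(\lambda\ell)^{-1}$, and this can be repeated. So, up to $O(\lambda^{-\infty})$, we may replace $P$ by an operator on $\R^3$ which agrees with $P$ within distance $2\ell$ of $x$ and with $P_x:=J^j(x)\partial_j$ beyond distance $3\ell$. We may also insert cut-offs $\zeta$ at scale $\ell$ between the resolvents.

Expand in the perturbation of $P_x$, whose relative size is $O(\ell^\gamma)$. Each term, including the remainder, is a product of four factors $\zeta(P_x-z)^{-1}$ and bounded operators. By the Kato--Seiler--Simon inequality, the fourth power of the Schatten $4$-norm of such a factor is $O(\ell^3/\lambda)$. Hence
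\[
\Tr\bigl[\chi_\ell(\cdot-x)(P-z)^{-4}\bigr]=T_0+T_1(e_x)+T_2(e_x,e_x)+O\bigl(\lambda^{-1}\ell^{3\gamma}+\lambda^{-2}\bigr),
\]
where $e_x(y):=J(x+y)-J(x)$. The bounded term of $P$ has gone into the $O(\lambda^{-2})$. The $T_j$ are symmetric $j$-linear forms of norm $O(\lambda^{-1})$ on $L^\infty(|y|\le3\ell)$, and they depend smoothly on $J(x)$. The same argument applied to $(P-z)^{-2}(P+z)^{-2}$, keeping only the term of order zero, gives (\ref{even}).

Removing the cut-off from the perturbation changes these forms by $O(\lambda^{-\infty})$. After that, suppressing the constant amplitudes,
\begin{align*}
T_1(e^{im\cdot y})&=\lambda^{-1}\hat\chi(\ell m)\,t_1(m/\lambda),\\
T_2(e^{im\cdot y},e^{im'\cdot y})&=\lambda^{-1}\hat\chi(\ell(m+m'))\,t_2(m/\lambda,m'/\lambda).
\end{align*}
The $t_j$ are momentum integrals of products of four resolvent symbols and bounded symbols. By H\"older's inequality they are bounded together with all derivatives.

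For any constant elliptic triple in $\im\mathbb H$, the trace per unit volume of the fourth power of the resolvent is a multiple of $\int_\R u^2(u-z)^{-4}du$. This integral is zero. Differentiating with respect to the triple, we find
\begin{equation}\label{vanish}
T_0=0,\qquad t_1(0)=0,\qquad t_2(0,0)=0 .
\end{equation}
In particular $|\Pi_a|\le C\lambda^{-1}\min(1,|m|/\lambda)$. Since $2\alpha<1$, the integral in (\ref{traceformula}) converges, and its homogeneity follows by scaling.

\emph{Step 2: the linear term.}
By (\ref{vanish}), $T_1(e)=\int k(J(x),y)e(y)\,dy$ with
\[
|k|+|\partial_Jk|\le C\lambda^{-1}(\lambda\ell)^{-1}\ell^{-3}(1+|y|/\ell)^{-5}.
\]
For $\gamma<1/2$, a Littlewood--Paley decomposition gives
\[
\Bigl|\int f(x)\bigl(J(x+y)-J(x)\bigr)dx\Bigr|\le C\|f\|_{C^\gamma}\|J\|_{C^\gamma}|y|^{2\gamma}.
\]
Therefore $\int T_1(e_x)\,dx=O(\lambda^{-1}\ell^{2\gamma}/(\lambda\ell))$.

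\emph{Step 3: the quadratic term.}
Traces are unchanged by conjugation with the constant $\Psi(x)$. By Lemma \ref{increments},
\[
T_2(e_x,e_x)=X(h(x),x)+O(\lambda^{-1}\ell^{\gamma+\mu}).
\]
Here $X(a,x)$ is the form $T_2$ with frozen coefficients $A(a)$, evaluated on $Z_a(x+\cdot)-Z_a(x)$. Divide $\T$ into cubes of side comparable to $\ell^{1/6}$. On each cube replace the argument $h(x)$ by its value at the centre. The error is $O(\lambda^{-1}\ell^{2\gamma+\gamma/6})$.

For fixed $a$, $X(a,\cdot)$ is a stationary quadratic functional of a Gaussian field. Its Fourier kernel is $O(\lambda^{-1}\min(1,\ell|m|)\min(1,\ell|m'|))$. Put $n(m):=\min(1,\ell|m|)^2|m|^{-3-2\alpha}$. By Wick's formula and Young's inequality, the average of $X(a,\cdot)$ over a cube has variance at most
\[
C\lambda^{-2}\ell^{-1/2}\sum_{m\ne0}n(m)^2\le C\lambda^{-2}\ell^{3/2+2\alpha}.
\]
The same bound holds after applying $\partial_a$ or $\lambda\partial_\lambda$. Now use Gaussian hypercontractivity, the Sobolev inequality in $(a,\log\lambda)$ and the Borel--Cantelli lemma. Almost surely, all these averages differ from $\E X(a,0)$ by $O(\lambda^{-1}\ell^{2\alpha+1/5})$, locally uniformly in $a$.

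It remains to compute $\E X(a,0)$. It is the sum over $m\ne0$ of $T_2(e^{im\cdot y}-1,e^{-im\cdot y}-1)$ paired with the covariance of $\hat Z_a(m)$. By (\ref{vanish}), the terms involving the constant $1$ contribute at most
\[
C\lambda^{-2}\sum|\hat\chi(\ell m)|\,|m|^{-2-2\alpha}=O\bigl(\lambda^{-1}\ell^{2\alpha}/(\lambda\ell)\bigr).
\]
What is left is $\sum_m\langle\Pi_a(m,z),\Sigma(m)\rangle+O(\lambda^{-2})$. The gradient of the summand is $O(\lambda^{-2}|m|^{-3-2\alpha})$, so the sum differs from the integral by $O(\lambda^{-2})$.

For $\gamma=\alpha$ and small $\tau$, every error above would be smaller than $\lambda^{-1-2\alpha}$ by a power of $\lambda$. Here we use $\mu>\alpha$ and $2\alpha<1$. The same is then true for $\gamma$ close to $\alpha$.
\end{proof}

\section{Axisymmetric case}\label{axi}

We now calculate the part of $\Pi_a$ that is odd in $z$. The Dirac operator is covariant under linear changes of coordinates and under rotations of the frame. An oscillating rotation of the frame is compensated by a change of $U_a$ and does not alter (\ref{Z}). So we may pass to the coordinates $e^{a/2}x$ and assume that $a=0$, at the price of replacing $\Sigma$ by $\Sigma_a$ and $dx$ by $d\mathrm{vol}_g$. We may also assume that the plane wave $k$ depends on $x^3$ only.

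Write $p_j=-i\partial_j$. By \cite[Section 6]{DLV}, the linear part of $W(k)$ is
\[
-\tfrac12\sigma^lk_{lj}p_j+\tfrac i4\sigma^l\partial_3k_{l3}.
\]
Hence $U_0[k]=\frac14\sigma^3\sigma^lk_{l3}$, and the perturbation $\mathcal Z:=Z_0^j[k]\partial_j$ is
\begin{equation}\label{Zplane}
\mathcal Z=-\sigma^3\Bigl(\frac12k_{33}\,p_3+\sum_{l\le2}k_{l3}\,p_l\Bigr)-\frac12\sum_{l,j\le2}\sigma^lk_{lj}\,p_j .
\end{equation}

The form $\Pi_0$ is invariant under rotations about the $x^3$-axis. It therefore splits according to the helicities $0,\pm1,\pm2$ of $\hat k$.
\begin{itemize}
\item The reflection $x^2\mapsto-x^2$, combined with conjugation by $\sigma^2$, changes the sign of the operator and fixes the tensors of helicity $0$. These tensors do not contribute to the odd part.
\item For helicity $\pm1$ only $k_{13}$ and $k_{23}$ are present. Then (\ref{Zplane}) is removed exactly by a volume preserving shear, so there is no contribution.
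\item For helicity $\pm2$ we may translate so that the only nonzero block of $k$ is
\[
\begin{pmatrix}k_{11}&k_{12}\\k_{21}&k_{22}\end{pmatrix}=2t\begin{pmatrix}\cos nx^3&\sin nx^3\\\sin nx^3&-\cos nx^3\end{pmatrix},\qquad n=\pm|m| .
\]
This is the helical perturbation of \cite[Section 8]{DLV}, and $c(k)=-nt^2/2$.
\end{itemize}

In the last case put $\zeta:=p_1+ip_2$. Then
\[
\mathcal Z=-t\begin{pmatrix}0&e^{-inx^3}\zeta\\e^{inx^3}\bar\zeta&0\end{pmatrix},\qquad
R_0:=(\sigma^jp_j-z)^{-1}=\frac1{|p|^2-z^2}\begin{pmatrix}z+p_3&\bar\zeta\\\zeta&z-p_3\end{pmatrix}.
\]
The quadratic term of the trace is $\frac1{12}\partial_z^4\Tr(R_0\mathcal Z)^2$, with the derivatives taken under the momentum integral. Per unit volume it equals
\[
\frac{t^2}6\int\partial_z^4\,\frac{|\zeta|^2\bigl((z-n/2)^2-p_3^2\bigr)}{D_+D_-}\,\frac{dp}{(2\pi)^3},\qquad D_\pm:=|\zeta|^2+(p_3\pm n/2)^2-z^2 .
\]
The odd part of the bracket in the numerator is $-nz$. Use the identity
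\[
\frac1{D_+D_-}=\int_0^1\frac{du}{(uD_++(1-u)D_-)^2}
\]
and shift $p_3$. The denominator becomes $(|p|^2+M)^2$ with $M=u(1-u)n^2-z^2$, and
\[
\int\partial_M\frac{|\zeta|^2}{(|p|^2+M)^2}\,\frac{dp}{(2\pi)^3}=-\frac1{4\pi}\,\partial_M\sqrt M .
\]
The form (\ref{c}) also splits by helicity and vanishes on helicities $0$ and $\pm1$. We conclude that for every plane wave $k$
\begin{equation}\label{odd}
\frac{2\Pi_0(m,i\lambda)-2\Pi_0(m,-i\lambda)}{2i}\,[\hat k]
=-\frac{c(k)}{12\pi}\int_0^1\partial_\lambda^4\Bigl(\lambda\sqrt{u(1-u)|m|^2+\lambda^2}\,\Bigr)du .
\end{equation}

\section{The eta function}\label{etasection}

\emph{Proof of Theorem \ref{asymmetry}.}
(a) Put $\nu_\lambda:=\lambda^{-3}\sum_j\delta_{\lambda_j/\lambda}$. By (\ref{even}), $\nu_\lambda([-t,t])\le Ct^3$ for $t\ge1/\lambda$. Let $\nu$ be a vague limit point as $\lambda\to\infty$. By Lemma \ref{tracelemma}, $\int(u-z)^{-4}d\nu(u)=0$ for nonzero imaginary $z$, and hence for all nonreal $z$. Taking the jump across the real axis gives $\nu'''=0$. The growth bound forces $d\nu=C'u^2du$, and (\ref{even}) gives $C'=\operatorname{vol}_g(\T)/(2\pi^2)$. This proves (a).

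(b) Put $\Theta(\lambda):=\im\Tr(W-i\lambda)^{-4}$ and $d:=3-2\alpha$. By (\ref{chirality}) and homogeneity, the waves with frequencies between $n$ and $n+dn$ contribute $\mathfrak c(a)\,n^{-2\alpha}dn$ to the mean of (\ref{c}). Two beta integrals give
\[
\int_0^1\!\!\int_0^\infty\Bigl(\sqrt{u(1-u)n^2+\lambda^2}-\sqrt{u(1-u)}\,n\Bigr)\frac{dn\,du}{n^{2\alpha}}
=\frac{\pi\,\lambda^{2-2\alpha}}{4^{1+\alpha}\alpha(1-\alpha)\cos\pi\alpha}\,.
\]
The subtracted term does not affect (\ref{odd}). Combining (\ref{traceformula}), (\ref{odd}) and (\ref{K}), we get
\begin{equation}\label{Theta}
\Theta(\lambda)=-\frac{\pi K}{12\sin\pi\alpha}\,\partial_\lambda^4\lambda^d+O(\lambda^{d-4-\kappa}).
\end{equation}

For $3<\re s<4$, termwise integration gives
\[
\int_0^\infty\lambda^{3-s}\,\Theta(\lambda)\,d\lambda=\frac{\pi(s-1)(s-2)(s-3)}{12\cos(\pi s/2)}\,\eta(s).
\]
Zero eigenvalues do not contribute to $\Theta$, and $\Theta$ is bounded near $\lambda=0$. The factor in front of $\eta$ is holomorphic and nonzero for $2<\re s<4$. We may assume $\kappa<1-2\alpha$. By (\ref{Theta}), the left-hand side continues to $\re s>d-\kappa$ with at most one pole. This pole is simple, lies at $s=d$, and has residue
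\[
-\frac{\pi K\,d(d-1)(d-2)(d-3)}{12\sin\pi\alpha}\,.
\]
Since $\cos(\pi d/2)=-\sin\pi\alpha$, the residue of $\eta$ is $dK$.

(c) Suppose that $f(\lambda):=K'\lambda^d-N_+(\lambda)+N_-(\lambda)\ge0$ for $\lambda\ge\lambda_0$, with some $K'<K$. By (b), $\int_{\lambda_0}^\infty f(\lambda)\lambda^{-s-1}d\lambda$ continues holomorphically to $\re s>d$. By Landau's theorem on integrals with nonnegative integrand, it converges for real $s>d$, and so it is nonnegative there. But its residue at $d$ is $K'-K<0$, a contradiction. The other inequality is proved in the same way.

Finally, suppose that $\mathfrak c\not\equiv0$. Substituting $\xi=e^{-a/2}m/|e^{-a/2}m|$, $|m|=1$, in (\ref{chirality}) shows that $\mathfrak c$ is real analytic. So $K$ is a continuous function of $h\in C(\T;S)$ which is analytic on every line. It does not vanish identically on constant fields. A line either lies in the set $\{K=0\}$ or meets it in a countable set. Hence, up to a null set, the event $\{K=0\}$ is independent of any finite number of Fourier coefficients of $h$. By the zero-one law its probability is $0$ or $1$. The law of $h$ has full support, so the probability is $0$.~$\square$

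\end{document}
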